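# The C\*-algebras of the suspension of a graph at every real parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sims associated a Toeplitz algebra and a Cuntz–Krieger algebra $C^*(\mathcal S^lE)$ to a directed graph $E$ and a real number $l$. He described them for rational $l$ under a branching hypothesis on $E$. We treat all parameters and all locally finite graphs without sinks or sources, and show that both algebras are algebras of an explicit topological graph. For irrational $l$ we compute the K-theory of $C^*(\mathcal S^lE)$ for every such graph. If $C^*(E)$ is simple and purely infinite, then all positive irrational parameters give the same Kirchberg algebra. For rational $l$ we extend Sims's structure theorem by removing the branching hypothesis.

## 1. Introduction

### 1.1. The algebras

We follow the conventions of [S]. Throughout, $E$ is a nonempty countable directed graph in which the sets $vE^1=r^{-1}(v)$ and $E^1v=s^{-1}(v)$ are finite and nonempty for every vertex $v$. Paths $\mu=\mu_1\cdots\mu_n$ satisfy $s(\mu_i)=r(\mu_{i+1})$. The adjacency matrix is $A(v,w)=|vE^1w|$.

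Let $X$ be the topological realisation of $E$. Its points are $[e,t]$ with $e\in E^1$ and $0\le t\le1$, where $[e,0]=r(e)$ and $[e,1]=s(e)$. We call the direction of increasing $t$ *forward*. Define $\varpi:X\to\mathbb R/\mathbb Z$ by $\varpi([e,t])=t$.

For $a\ge0$, let $P_a$ be the space of unit-speed forward paths $\gamma:[0,a]\to X$, with the topology of uniform convergence. The maps $r(\gamma)=\gamma(0)$ and $s(\gamma)=\gamma(a)$ are proper, surjective and finite-to-one. For $Y\subseteq X$, write $YP_a$ for the set of paths in $P_a$ that start in $Y$.

For $l>0$, Sims's quiver is $\mathcal S^lE=(X,P_l,r,s)$. His quotient topology on $P_l$ agrees with ours, because the natural map $E^{\lceil l\rceil+1}\times[0,1]\to P_l$ is a proper continuous surjection.

Let $\mathcal H=\ell^2(\bigsqcup_{n\ge0}P_{nl})$, with basis $(h_\alpha)$, and put
$$\rho(d)h_\alpha=d(r(\alpha))h_\alpha,\qquad \psi(\xi)h_\alpha=\sum_{\gamma\in P_l,\ s(\gamma)=r(\alpha)}\xi(\gamma)h_{\gamma\alpha}.\tag{1.1}$$
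The Toeplitz algebra $\mathcal TC^*(\mathcal S^lE)$ is generated by $\rho(C_0(X))$ and $\psi(C_c(P_l))$. It preserves each subspace
$$\mathcal H_t=\overline{\operatorname{span}}\{h_\alpha:\varpi(s(\alpha))=t\},\qquad t\in\mathbb R/\mathbb Z.$$
The algebra $C^*(\mathcal S^lE)$ is its quotient by the ideal of elements that are compact on every $\mathcal H_t$.

This is the quotient used in [S, Definition 5.6 and Section 8]. Definition 6.7 of [S] uses instead the smaller subspaces $\mathcal H^x$ spanned by the paths with a given source $x$. The two definitions agree for all finite graphs and for all graphs in Theorem C below (Remark 2.5). They can differ in general: for the two-sided infinite line, the second gives the zero algebra.

Negative parameters reduce to positive ones on replacing $E$ by its opposite graph, and the case $l=0$ is known [S, Lemma 6.11 and Theorem 6.10]. So we assume $l>0$.

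### 1.2. Previous results

Let $\Sigma=\{v\in E^0:|E^1v|\ge2\}$. Subdividing edges reduces a rational parameter to an integer parameter $m$ [S, Corollary 6.13]. Let $E(0,m)$ be the graph with vertices $E^0$ and edges $E^m$. Sims assumes that

> (H) every vertex is the source of a path whose range lies in $\Sigma$ and whose length is a positive multiple of $m$.

This hypothesis excludes sinks. Under it, he proves that
$$C^*(\mathcal S^mE)\cong C([0,1],C^*(E(0,m))),$$
and he gives a similar description of the Toeplitz algebra [S, Theorems 7.16 and 8.2].

For irrational $l$, he identifies the algebras only when $\Sigma=\emptyset$, in which case $\mathcal S^lE$ is already a topological graph [S, Example 6.8 and Remark 6.9]. He leaves the general case open. The obstacle is that $s:P_l\to X$ is not open when $\Sigma\ne\emptyset$, so the natural inner product on $C_c(P_l)$ does not take values in $C_0(X)$. I know of no later work that extends these results.

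### 1.3. New results

Put
$$C=\bigcup_{k\ge0}s(\Sigma P_{kl})\subseteq X.$$

**Theorem A.** *For every $E$ and every $l>0$, the algebras $\mathcal TC^*(\mathcal S^lE)$ and $C^*(\mathcal S^lE)$ are the Toeplitz algebra and the C\*-algebra of a second countable topological graph in the sense of Katsura. Its vertex space is obtained by cutting $X$ at the points of $C$, as described in Section 2. In particular, both algebras are nuclear and satisfy the UCT.*

Let $\Delta=\varinjlim(\mathbb ZE^0,A^t)$ be the dimension group of $E$. It has generators $[v,n]$, for $v\in E^0$ and $n\in\mathbb Z$, and relations
$$[v,n]=\sum_{e\in vE^1}[s(e),n+1].$$
Let $\delta$ be the automorphism $\delta[v,n]=[v,n-1]$. By [RS, Theorem 3.2],
$$K_0(C^*(E))\cong\operatorname{coker}(1-A^t)\cong\operatorname{coker}(1-\delta),\qquad K_1(C^*(E))\cong\ker(1-A^t)\cong\ker(1-\delta).$$
Define
$$\Delta_\Sigma=\big\langle[s(\mu),|\mu|]:\mu\in E^*,\ r(\mu)\in\Sigma\big\rangle,$$
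$$\Gamma=\{g\in\Delta:(1-\delta)g\in\Delta_\Sigma\},\qquad G=\Delta/\big(\Delta_\Sigma+(1-\delta)\Delta\big).$$
For finite $E$, put $u=\sum_v[v,0]$.

**Theorem B.** *For every $E$ and every irrational $l>0$,*
$$K_0(C^*(\mathcal S^lE))\cong\Gamma\oplus K_0(C^*(E)),\qquad K_1(C^*(\mathcal S^lE))\cong G\oplus K_1(C^*(E)).$$
*If $E$ is finite, the first isomorphism can be chosen to send $[1]$ to $(u,0)$.*

**Theorem C.**

1. *If $C^*(E)$ is simple and purely infinite, then the algebras $C^*(\mathcal S^lE)$ for irrational $l>0$ are UCT Kirchberg algebras, and they are all isomorphic.*
2. *If $E$ is finite, then $C^*(\mathcal S^lE)$ is simple if and only if $l$ is irrational and $E$ is strongly connected.*
3. *If $E$ is finite and $A\ne(1)$ is primitive, then the algebra in (1) is the unital UCT Kirchberg algebra with*
$$(K_0,[1],K_1)\cong\big(\Delta\oplus\operatorname{coker}(1-A^t),\ (u,0),\ \ker(1-A^t)\big).$$
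4. *Let $E$ be finite, strongly connected and not a cycle, and let $\Lambda$ be the spectral radius of $A$. For $l,\beta>0$, the gauge action on $C^*(\mathcal S^lE)$ has a $\mathrm{KMS}_\beta$ state if and only if $\beta=l\log\Lambda$. So the gauge action determines $l$.*

For example, let $E$ have one vertex and $n\ge2$ loops, and let $l$ be irrational. Then
$$K_0\cong\mathbb Z[1/n]\oplus\mathbb Z/(n-1),\qquad [1]=(1,0),\qquad K_1=0.$$
Since $K_0$ is not finitely generated, the algebra is not homotopy equivalent to the algebra of any finite graph, in contrast with the rational case. For $n=2$ it is $M_{2^\infty}\otimes\mathcal O_\infty$, whereas $C^*(\mathcal S^1E)\cong C([0,1],\mathcal O_2)$.

Finally, **Theorem D** in Section 5 describes both algebras for rational $l$ without hypothesis (H).

Disconnecting a space along orbits to obtain a local homeomorphism is a known technique for interval maps, as is computing K-theory from a transfer operator on step functions. See [Sh, DS] and the references there. Our proof of pure infiniteness follows Cuntz's method of compressing to the gauge-fixed algebra.

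### 1.4. Results used

Let $M$ be a separable C\*-correspondence over a separable commutative C\*-algebra $D$. Suppose that its left action $\phi$ is injective and takes values in $\mathcal K(M)$.

* **(F1)** A representation $(\rho,\psi)$ on $\mathcal H$ induces a faithful representation of the Toeplitz algebra $\mathcal T_M$ if $D$ acts faithfully on $(\psi(M)\mathcal H)^\perp$ [FR, Theorem 2.1].
* **(F2)** A covariant representation that is injective on $D$ and admits a gauge action induces a faithful representation of the Cuntz–Pimsner algebra $\mathcal O_M$ [K2, Theorem 6.4].
* **(F3)** The algebras $\mathcal T_M$ and $\mathcal O_M$ are nuclear and satisfy the UCT. There is a cyclic exact sequence [Pi; K2, §§7–8]
$$\cdots\to K_i(D)\xrightarrow{1-[M]}K_i(D)\to K_i(\mathcal O_M)\to K_{i+1}(D)\to\cdots.$$

We also use the following two results.

* **(F4)** $C^*(E)$ is simple and purely infinite if and only if $E$ has a cycle, every cycle has an entrance, and $E$ is cofinal [BPRS, §5]. Cofinality means that from every vertex there is a forward path to some vertex of any given infinite path.
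* **(F5)** Nonunital UCT Kirchberg algebras are classified by $(K_0,K_1)$, and unital ones by $(K_0,[1],K_1)$. This is the Kirchberg–Phillips theorem [Ph].

## 2. The topological graph

Write $\mathcal T=\mathcal TC^*(\mathcal S^lE)$ and $\mathcal O=C^*(\mathcal S^lE)$. An *arc* is a nonempty open subinterval of an open edge.

### 2.1. Local structure

Let $x\in X$ and let $\varepsilon>0$ be small. The *front* $V^+(x)$ is the set of endpoints of forward paths from $x$ with length in $[0,\varepsilon)$. The open $\varepsilon$-ball $V(x)$ is the disjoint union of $V^+(x)$ and the *rear arcs* at $x$, along which one approaches $x$ by moving forward.

A vertex $v$ has $|E^1v|$ rear arcs, and any other point has one. So $\Sigma$ is the set of points with more than one rear arc.

Let $\gamma\in P_l$ run from $x$ to $y$. Let $V^+(\gamma)$ be the set of paths obtained by deleting an initial segment of $\gamma$ with length in $[0,\varepsilon)$ and appending any forward path of the same length. For each rear arc $I$ at $x$, let $V^I(\gamma)$ be the set of paths obtained by sliding $\gamma$ backward into $I$ by a distance in $(0,\varepsilon)$.

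For small $\varepsilon$ these sets are disjoint. Their unions $V(\gamma)$ form a base of open neighbourhoods of $\gamma$, and they have the following properties.

* **(a)** $s$ maps $V^+(\gamma)$ homeomorphically onto $V^+(y)$, and $r(V^+(\gamma))\subseteq V^+(x)$.
* **(b)** $r$ maps $V^I(\gamma)$ homeomorphically onto $I$. The map $s$ sends it homeomorphically onto the rear arc at $y$ along which $\gamma$ arrives.
* **(c)** $s^{-1}(V(y))=\bigsqcup_{s(\gamma)=y}V(\gamma)$.

For (c), note that a path ending close to $y$ can be slid in exactly one way, by a small distance, so that it ends at $y$.

### 2.2. The coefficient algebra

Call a bounded function $d:X\to\mathbb C$ *regulated* if, at every $x$, its restriction to $V^+(x)$ is continuous at $x$ and it has a limit $d(I)$ along each rear arc $I$ at $x$. Put
$$\operatorname{ev}_x(d)=\big(d(x);(d(I))_I\big)\in\mathbb C\oplus\bigoplus_I\mathbb C.$$
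This is a $*$-homomorphism, and $d$ is continuous at $x$ exactly when all its coordinates agree.

Let $D$ be the C\*-algebra of regulated functions that vanish at infinity and are continuous at every point of $X\setminus C$. Its spectrum is the vertex space in Theorem A. Supports of functions are always taken in $X$ or in $P_l$.

**Lemma 2.1.** *Let $D'$ be a C\*-algebra with $C_0(X)\subseteq D'\subseteq D$. If $\operatorname{ev}_x|_{D'}$ is surjective for every $x\in C$, then $D'=D$.*

*Proof.* Let $d\in D$ and $\eta>0$. For each $x\in X$ there is $d_x\in D'$ with $\operatorname{ev}_x(d_x)=\operatorname{ev}_x(d)$; for $x\notin C$ we can take $d_x\in C_0(X)$. Then $|d-d_x|<\eta$ on a neighbourhood of $x$.

Choose a compact set outside which $|d|<\eta$, and cover it by finitely many of these neighbourhoods. Choose subordinate functions $0\le\chi_i\in C_c(X)$ with $\sum\chi_i\le1$, and with equality on the compact set. Then $\|d-\sum\chi_id_{x_i}\|\le\eta$. ∎

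The set $C_n=\bigcup_{k\le n}s(\Sigma P_{kl})$ is closed and discrete. Let $D_n\subseteq D$ consist of the functions that are continuous off $C_n$. Then $D_n=C_0(Y_n)$, where $Y_n$ is the locally finite 1-complex obtained from $X$ by detaching each rear arc at each point of $C_n$ and giving it a new endpoint. Lemma 2.1 gives
$$D=\overline{\bigcup\nolimits_nD_n}.\tag{2.1}$$
In particular, $D$ is separable.

Let $M_c$ be the span of the functions $(d\circ r)\,\xi\,(d'\circ s)$ on $P_l$, where $d,d'\in D$ and $\xi\in C_c(P_l)$. It is a $*$-algebra containing $C_c(P_l)$. For a function $\zeta$ on $P_l$, put
$$(s_!\zeta)(y)=\sum_{s(\gamma)=y}\zeta(\gamma).$$

**Lemma 2.2.** *Let $d$ be regulated and let $\xi\in C_c(P_l)$. Then $g=s_!((d\circ r)\xi)$ is regulated, and for each rear arc $J$ at a point $y$,*
$$g(J)=\sum_{\substack{s(\gamma)=y\\ \gamma\text{ arrives along }J}}\xi(\gamma)\sum_{I\text{ a rear arc at }r(\gamma)}d(I).\tag{2.2}$$
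*Moreover, $s_!(M_c)\subseteq D$.*

*Proof.* By (c), near $y$ the function $g$ is a finite sum of contributions from the sets $V(\gamma)$. Property (a) gives continuity at $y$ along the front, and (b) gives (2.2).

Suppose that $d\in D$ and $y\notin C$. Then $r(\gamma)\notin C$ whenever $s(\gamma)=y$. So $y$ and each such $r(\gamma)$ have exactly one rear arc, and $d$ is continuous at $r(\gamma)$. Now (2.2) gives $g(J)=g(y)$. Hence $g\in D$. The last assertion follows because $s_!(\zeta\,(d'\circ s))=(s_!\zeta)d'$. ∎

Thus $\langle\xi,\eta\rangle=s_!(\bar\xi\eta)$ is a $D$-valued inner product on $M_c$. The completion $M$ is a correspondence over $D$, with $D$ acting on the left through $r$ and on the right through $s$.

The formulas (1.1) make sense for $d\in D$ and $\xi\in M_c$. Computing on basis vectors gives
$$\rho(d)\psi(\xi)\rho(d')=\psi\big((d\circ r)\xi(d'\circ s)\big),\qquad\psi(\xi)^*\psi(\eta)=\rho(\langle\xi,\eta\rangle).$$
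So $(\rho,\psi)$ extends to a representation of $M$. The next lemma shows that this extension does not enlarge Sims's algebra.

**Lemma 2.3.** *We have $\rho(D)\subseteq\mathcal T$. Hence $\rho(D)$ and $\psi(M)$ generate $\mathcal T$.*

*Proof.* Let $D'=\{d\in D:\rho(d)\in\mathcal T\}$. This C\*-algebra contains $C_0(X)$. If $d\in D'$ and $\xi\in C_c(P_l)$, then $s_!((d\circ r)\xi)\in D'$. Indeed, its image under $\rho$ is $\psi(\xi')^*\rho(d)\psi(\xi)$, where $\xi'\in C_c(P_l)$ equals $1$ on the support of $\xi$.

We verify the hypothesis of Lemma 2.1. For $\gamma\in P_l$, choose $\xi_\gamma\in C_c(P_l)$ equal to $1$ at $\gamma$ and to $0$ at the other paths with the same source.

First let $y\in\Sigma$. Since $E$ has no sinks, for each rear arc $J$ at $y$ some $\gamma\in P_l$ arrives at $y$ along $J$. By (2.2),
$$\operatorname{ev}_y(s_!\xi_\gamma)=(1;c_J\mathbf e_J),$$
where $c_J\ge1$ and $\mathbf e_J$ is the coordinate vector of $J$. There are at least two rear arcs, and the product of two such vectors for different arcs is $(1;0)$. So $\operatorname{ev}_y|_{D'}$ is surjective.

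Now let $y\in s(\Sigma P_{kl})\setminus\Sigma$, and argue by induction on $k$. Write $y=s(\gamma)$ with $\gamma\in P_l$ and $r(\gamma)\in s(\Sigma P_{(k-1)l})$. Choose $d\in D'$ with $\operatorname{ev}_{r(\gamma)}(d)=(1;0)$. Then
$$\operatorname{ev}_y\big(s_!((d\circ r)\xi_\gamma)\big)=(1;0).$$
The point $y$ has one rear arc, and $C_0(X)$ supplies the vector $(1;1)$. So $\operatorname{ev}_y|_{D'}$ is again surjective. ∎

Call $\xi\in M_c$ a *section* if $s$ is injective on $\{\xi\ne0\}$.

**Lemma 2.4.** *For each compact $K\subseteq P_l$, there are finitely many sections $\sigma_i\ge0$ with $\sum\sigma_i^2=1$ on $K$.*

*Proof.* Choose finitely many functions $0\le\chi_j\in C_c(V(\gamma_j))$ with $\sum\chi_j^2=1$ on $K$. If $r(\gamma_j)\notin\Sigma$, then $\chi_j$ is a section by (a) and (b).

If $x=r(\gamma_j)\in\Sigma$, then $x\in C$. So $D$ contains functions that agree on $V(x)$ with the indicator of the front and with the indicator of each rear arc. Replace $\chi_j$ by the products $(d\circ r)\chi_j$, as $d$ runs through these functions. The products are sections by (a) and (b), and their squares sum to $\chi_j^2$. ∎

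### 2.3. Proof of Theorem A

Let $0\le d\in D$ have compact support. Apply Lemma 2.4 to $r^{-1}(\operatorname{supp}d)$, and put $\xi_i=(d^{1/2}\circ r)\sigma_i$.

For a section $\xi$, the rank-one operator $\theta_{\xi,\xi}$ is multiplication by $|\xi|^2$. Similarly, $\psi(\xi)\psi(\xi)^*$ multiplies $h_{\gamma\alpha}$ by $|\xi(\gamma)|^2$ for $\gamma\in P_l$. Therefore
$$\phi(d)=\sum_i\theta_{\xi_i,\xi_i},\qquad\rho(d)-\sum_i\psi(\xi_i)\psi(\xi_i)^*=\rho(d)p_0,\tag{2.3}$$
where $p_0$ is the projection onto $\ell^2(P_0)$. So $\phi(D)\subseteq\mathcal K(M)$. Also $\phi$ is injective, because $r$ is surjective.

*The Toeplitz algebra.* The algebra $D$ acts faithfully on $\ell^2(P_0)\subseteq(\psi(M)\mathcal H)^\perp$. By (F1) and Lemma 2.3, $\mathcal T\cong\mathcal T_M$.

*The quotient.* The operator $\rho(d)p_0$ is compact on every $\mathcal H_t$. By (2.3), the representation of $M$ in $\mathcal O$ is covariant. The unitaries $h_\alpha\mapsto z^nh_\alpha$, for $\alpha\in P_{nl}$ and $z\in\mathbb T$, preserve each $\mathcal H_t$. So they induce a gauge action on $\mathcal O$.

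Let $0\ne d\in D$. Since $d$ is regulated, $|d|\ge c>0$ on some arc $I$. Fix $t\in\varpi(I)$. There are infinitely many $n\ge0$ with $t-nl\in\varpi(I)$. For each such $n$, some path in $IP_{nl}$ has its source in $\varpi^{-1}(t)$. So $\rho(d)$ is not compact on $\mathcal H_t$. By (F2), $\mathcal O\cong\mathcal O_M$.

*The topological graph.* Let $B$ be the uniform closure of $M_c$, and write $D=C_0(F^0)$ and $B=C_0(F^1)$. Composition with $r$ and with $s$ gives nondegenerate homomorphisms $D\to B$. These correspond to proper continuous maps $\hat r,\hat s:F^1\to F^0$.

For a section $\sigma$, write the ideal $\overline{\sigma B}$ as $C_0(U)$ with $U\subseteq F^1$ open. On this ideal, $s_!$ is an isometric $*$-homomorphism into $D$, and it satisfies
$$s_!(\zeta\,(d\circ s))=(s_!\zeta)d.$$
So its range is an ideal $C_0(U')$, and it is induced by a homeomorphism $U'\to U$. The displayed identity shows that this homeomorphism is inverse to $\hat s|_U$.

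By Lemma 2.4, every element of $M_c$ is a finite sum of elements of such ideals. So the sets $U$ cover $F^1$, the map $\hat s$ is a local homeomorphism, and $s_!$ is summation over the fibres of $\hat s$.

Every element of $M_c$, and every element of $C_c(F^1)$, is fixed under multiplication by some element of $C_c(P_l)$. Hence $M_c$ is contained in $C_c(F^1)$ and is dense there in the inductive limit topology. So $M$ is the correspondence of the topological graph $(F^0,F^1,\hat r,\hat s)$, whose algebras are $\mathcal T_M$ and $\mathcal O_M$ [K1]. Nuclearity and the UCT follow from (F3). ∎

**Remark 2.5.** Suppose that from every vertex there is a forward path to a cycle. Then the quotient defined using the spaces $\mathcal H^x$ is also $\mathcal O_M$. Only injectivity on $D$ needs a new argument.

Given an arc $I$, choose a path with length in $l\mathbb N$ from $I$ to a point $x$ on a cycle of length $p$. For infinitely many $j$, the number $jp$ is as close as we like to $l\mathbb N$. Go $j$ more times round the cycle and move the starting point slightly within $I$. This gives infinitely many paths from $I$ to $x$ with lengths in $l\mathbb N$. So $\rho(d)$ is not compact on $\mathcal H^x$ if $|d|\ge c>0$ on $I$.

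## 3. K-theory

For a function $d$ on $X$ and $a\ge0$, put
$$(L_ad)(y)=\sum_{\gamma\in P_a,\ s(\gamma)=y}d(r(\gamma)).$$
Then $L_aL_b=L_{a+b}$. Write $L=L_l$, and let $\mathcal Z$ be the group of integer-valued functions in $D$.

Let $H=s(\Sigma E^*)\subseteq E^0$. Let $N\subseteq\operatorname{coker}(1-\delta)$ be the image of $\Delta_\Sigma$. Then $N$ is generated by the classes of the vertices in $H$, and $G=K_0(C^*(E))/N$. Explicitly,
$$G=\Big\langle\kappa_v\ (v\in E^0)\ \Big|\ \kappa_v=\sum_{e\in vE^1}\kappa_{s(e)}\text{ for all }v,\quad\kappa_v=0\text{ for }v\in H\Big\rangle.\tag{3.1}$$

### 3.1. The K-theory of the coefficient algebra

**Lemma 3.1.** *We have $K_0(D)\cong\mathcal Z$ and $K_1(D)\cong G$. The class $[M]$ acts as $L$ on $K_0(D)$ and as the identity on $K_1(D)$.*

*Proof.* Let $Y$ be a locally finite oriented 1-complex. The six-term sequence for its 0-skeleton shows that $K_0(C_0(Y))=C_c(Y,\mathbb Z)$, by the rank function. It also shows that $K_1(C_0(Y))$ is generated by the 1-cells, with one relation for each 0-cell: the sum of the cells ending there equals the sum of the cells starting there.

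By (2.1), $K_0(D)=\mathcal Z$, and this group is generated by the projections in $D$. The fibre of $M$ at $y\in X$ is $\ell^2(s^{-1}(y))$. So for a projection $d\in D$, the module $dM$ has rank $(Ld)(y)$ at $y$. This proves the assertions about $K_0$.

For $e\in E^1$, let $\langle e\rangle\in K_1(D)$ be the image of the oriented generator of $K_1(C_0(I))$, where $I$ is any arc in $e$. In $Y_n$, a cell ending at a new endpoint has class zero. So does a cell starting at a cut point interior to an edge. Hence $K_1(D)$ has generators $\langle e\rangle$ and relations
$$\sum_{e\in E^1v}\langle e\rangle=\sum_{f\in vE^1}\langle f\rangle\quad(v\in E^0),\qquad\langle e\rangle=0\ \text{ if }[e,t]\in C\text{ for some }t\in(0,1].$$

Put $\kappa_v=\sum_{f\in vE^1}\langle f\rangle$. Then $\langle e\rangle=\kappa_{s(e)}$ for every $e$. If $s(e)\notin\Sigma$ this is the first relation, and if $s(e)\in\Sigma$ both sides vanish. In particular, $\kappa_v=\sum_{e\in vE^1}\kappa_{s(e)}$.

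The second relation gives $\kappa_{s(\mu)}=0$ for $\mu\in\Sigma E^{\lceil kl\rceil}$ and $k\ge0$. Since $k$ can be arbitrarily large, repeated expansion gives $\kappa_v=0$ for all $v\in H$. Conversely, every edge $e$ occurring in the second relation has $s(e)\in H$. So the elements $\kappa_{s(e)}$ of (3.1) satisfy both displayed relations. Thus $K_1(D)\cong G$.

Finally, fix $e\in E^1$. Choose an arc $I$ in $e$ and an integer $j\ge0$ such that $j<t+l<j+1$ for all $[e,t]\in I$. Then $r^{-1}(I)\subseteq P_l$ is a disjoint union of open intervals $U_\mu$, indexed by $\mu\in s(e)E^j$. The map $s$ sends $U_\mu$ homeomorphically onto an arc $I_\mu$ in the last edge of $e\mu$.

The map $\zeta\mapsto(s_!(\zeta1_{U_\mu}))_\mu$ identifies $\overline{C_0(I)M}$ with $\bigoplus_\mu\overline{C_0(I_\mu)D}$. Under this identification, $C_0(I)$ acts through the orientation-preserving translations $I\cong I_\mu$. Hence
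$$[M]\langle e\rangle=\sum_{\mu\in s(e)E^j}\kappa_{s(\mu)}=\kappa_{s(e)}=\langle e\rangle.\qquad∎$$

**Lemma 3.2.** *The group $G$ is free abelian.*

*Proof.* Let $W=E^0\setminus H$. Each $w\in W$ is the source of exactly one edge, and the range $\tau(w)$ of that edge lies in $W$. By (3.1), $G$ has generating set $W$ and relations $w=\sum_{\tau(w')=w}w'$.

These relations force $w=0$ if $w\notin\tau^n(W)$ for some $n$. So we may replace $W$ by $\bigcap_n\tau^n(W)$. Since $\tau$ is finite-to-one, it is then surjective.

Choose $\iota:W\to W$ with $\tau\iota=\mathrm{id}$, and put $W_0=W\setminus\iota(W)$. The relations become
$$w-\iota(w)=\sum_{w'\in W_0,\ \tau(w')=w}w'.$$
Use them to eliminate all but one generator from each orbit of the injection $\iota$, keeping the element of $W_0$ when the orbit has one. There remains one relation for each periodic orbit $O$, namely that the elements of $W_0\cap\tau^{-1}(O)$ sum to zero. These relations involve disjoint sets of generators, and all their coefficients are $1$. So $G$ is free. ∎

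### 3.2. The transfer operator as a translation

For the rest of this section, $l$ is irrational.

For $a\in\mathbb R$, put $X_a=\varpi^{-1}(a+\mathbb Z)$, and let $\mathbb ZX_a$ be the group of finitely supported integer-valued functions on $X_a$. The maps $L_b:\mathbb ZX_a\to\mathbb ZX_{a+b}$ form a direct system indexed by $\mathbb R$. The integers are cofinal, and $L_1=A^t$ on $\mathbb ZE^0$. So the limit is $\Delta$.

Write $[g,a]\in\Delta$ for the class of $g\in\mathbb ZX_a$ at level $a$. Then $[g,a-1]=\delta[g,a]$. The subgroups $\mathbb Z\,s(\Sigma P_a)$, for $a\ge0$, form a subsystem whose limit is $\Delta_\Sigma$. Hence
$$[g,a]\in\Delta_\Sigma\iff\operatorname{supp}(L_bg)\subseteq s(\Sigma P_{a+b})\text{ for all large }b.\tag{3.2}$$

Let $\mathcal Z'$ be the group of all compactly supported integer-valued regulated functions. Each has only finitely many discontinuities, and $L\mathcal Z'\subseteq\mathcal Z'$ by Lemma 2.2. For $d\in\mathcal Z'$, define a finitely supported function $\partial d$ by
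$$(\partial d)(x)=d(x)-\sum_{I\text{ a rear arc at }x}d(I).$$
Points outside $C$ have exactly one rear arc. Therefore
$$\mathcal Z=\{d\in\mathcal Z':\operatorname{supp}\partial d\subseteq C\}.\tag{3.3}$$

Write $d_a=d|_{X_a}$. For each $a$ and all small $\varepsilon>0$,
$$d_{a+\varepsilon}=L_\varepsilon d_a,\qquad d_a-L_\varepsilon d_{a-\varepsilon}=(\partial d)_a.\tag{3.4}$$
Since $L$ commutes with $L_\varepsilon$, it follows that $\partial L=L\partial$.

Define $\hat d:\mathbb R\to\Delta$ by $\hat d(a)=[d_a,a]$. Then $\hat d$ is a right-continuous step function, meaning that it has finitely many jumps in each bounded interval and is constant between them. By (3.4), its jump $\hat d(a)-\hat d(a^-)$ is $[(\partial d)_a,a]$. Moreover,
$$\hat d(a-1)=\delta\hat d(a),\qquad\widehat{Ld}(a)=\hat d(a-l).$$

Let $\mathcal W$ be the group of right-continuous step functions $f:\mathbb R\to\Delta$ such that:

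* $f(a-1)=\delta f(a)$ for all $a$;
* $f$ jumps only at points of $\mathbb Z+l\mathbb Z$;
* the jump of $f$ at each point of $l\mathbb Z$ lies in $\Delta_\Sigma$.

The translation $(\lambda f)(a)=f(a-l)$ is an automorphism of $\mathcal W$.

**Lemma 3.3.** *The map $d\mapsto\hat d$ sends $\mathcal Z$ into $\mathcal W$. It induces isomorphisms*
$$\ker(1-L|_{\mathcal Z})\cong\ker(1-\lambda),\qquad\operatorname{coker}(1-L|_{\mathcal Z})\cong\operatorname{coker}(1-\lambda).$$

*Proof.* Since $l$ is irrational, $C\cap X_{kl}=s(\Sigma P_{kl})$ for $k\ge0$, and $C$ meets no other fibre of $\varpi$. So (3.3) gives $\hat d\in\mathcal W$ for $d\in\mathcal Z$. We prove two claims.

*Claim 1: if $\hat d=0$, then $L^nd=0$ for some $n$.* Choose $0=a_0<\dots<a_k=1$ so that all discontinuities of $d$ lie in $\bigcup_iX_{a_i}$. Then $d_a=L_{a-a_i}d_{a_i}$ for $a_i\le a<a_{i+1}$. Each $d_{a_i}$ has class zero in $\Delta$. So some power of $L$ kills all of them, and hence kills $d$.

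*Claim 2: if $f\in\mathcal W$, then $\lambda^nf=\hat d$ for some $n\ge0$ and $d\in\mathcal Z$.* Choose $0=a_0<\dots<a_k=1$ so that $f$ is constant on each $[a_i,a_{i+1})$. For large $n$ we can write $f(a_i)=[g_i,a_i+nl]$ for all $i<k$. Define $d$ by
$$d_{a+nl}=L_{a-a_i}g_i\qquad(a_i\le a<a_{i+1}).$$
This function has compact support, is piecewise constant on each edge, and is constant on a small front of each point. So $d\in\mathcal Z'$. We have $\hat d=\lambda^nf$ on $[nl,nl+1)$, and hence everywhere.

Consider the finitely many fibres that meet $\operatorname{supp}\partial d$. If $a\notin\mathbb Z+l\mathbb Z$, then $[(\partial d)_a,a]=0$, so large powers of $L$ kill $(\partial d)_a$. Every other fibre is $X_{jl}$ for some $j\in\mathbb Z$, and $[(\partial d)_{jl},jl]\in\Delta_\Sigma$. By (3.2), large powers of $L$ carry $(\partial d)_{jl}$ to functions supported in $C$.

So $\partial L^{n'}d=L^{n'}\partial d$ is supported in $C$ for large $n'$. By (3.3), $L^{n'}d\in\mathcal Z$, and its image in $\mathcal W$ is $\lambda^{n+n'}f$. This proves Claim 2.

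The claims identify $\mathcal W$ with $\varinjlim(\mathcal Z,L)$, and $\lambda$ with the map induced by $L$. Direct limits are exact, and $L$ acts as the identity on the kernel and cokernel of $1-L$. The lemma follows. ∎

**Lemma 3.4.** *We have $\ker(1-\lambda)\cong\ker(1-\delta)$ and $\operatorname{coker}(1-\lambda)\cong\Gamma\oplus N$. If $E$ is finite, the second isomorphism sends the class of $\hat1$ to $(u,0)$.*

*Proof.* For $n\in\mathbb Z$, let $q_n$ be the Laurent polynomial $(1-x^n)/(1-x)$ evaluated at $x=\delta$. Then
$$q_0=0,\qquad q_{n+1}-q_n=\delta^n,\qquad q_{n+1}-\delta q_n=1.$$

Let $f\in\mathcal W$, and let $c_k\in\Delta_\Sigma$ be its jump at $kl$. Its jump at $kl+n$ is then $\delta^{-n}c_k$. The numbers $kl$ are distinct modulo $1$, so only finitely many $c_k$ are nonzero.

The right-continuous function $a\mapsto-\sum_kq_{\lceil kl-a\rceil}c_k$ has the same jumps as $f$. So there is a unique $g\in\Delta$ with
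$$f(a)=g-\sum_kq_{\lceil kl-a\rceil}c_k.\tag{3.5}$$
Conversely, any function of the form (3.5) satisfies
$$f(a-1)-\delta f(a)=(1-\delta)g-\sum_kc_k.$$
Writing $c=\sum_kc_kz^k$, we obtain
$$\mathcal W\cong\{(g,c)\in\Delta\oplus\Delta_\Sigma[z^{\pm1}]:(1-\delta)g=c(1)\},\qquad\lambda(g,c)=(g,zc).$$
This description does not involve $l$. It shows that $\ker(1-\lambda)=\ker(1-\delta)\oplus0$.

For $(g,c)\in\mathcal W$, there is a unique $b\in\Delta_\Sigma[z^{\pm1}]$ with $c=(1-\delta)g+(1-z)b$. The coordinates $(g,b)$ identify $\mathcal W$ with $\Gamma\oplus\Delta_\Sigma[z^{\pm1}]$. In these coordinates,
$$(1-\lambda)(g,b)=\big(0,\ (1-\delta)g+(1-z)b\big).$$
So the cokernel is $\Gamma\oplus\big(\Delta_\Sigma/(1-\delta)\Gamma\big)$. Since $(1-\delta)\Gamma=\Delta_\Sigma\cap(1-\delta)\Delta$, the second summand is $N$.

If $E$ is finite and $f=\hat1$, then $f$ jumps only at integers. So $c=c_0$ and $b=0$. Also, (3.5) gives $g=f(0)=u$. ∎

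**Proof of Theorem B.** By (F3) and Lemmas 3.1, 3.3 and 3.4, there are exact sequences
$$0\to\Gamma\oplus N\to K_0(\mathcal O)\to G\to0,\qquad0\to G\to K_1(\mathcal O)\to\ker(1-A^t)\to0.$$
Both split, because $G$ and $\ker(1-A^t)\subseteq\mathbb ZE^0$ are free. Freeness of $G$ also gives $N\oplus G\cong K_0(C^*(E))$. The statement about the unit follows from Lemma 3.4. ∎

## 4. Pure infiniteness and classification

We also write $\rho$ and $\psi$ for the induced maps into $\mathcal O$, and $\psi_n$ for the induced map on $M^{\otimes n}$. The symbol $\precsim$ denotes Cuntz subequivalence. We use its elementary properties [KR, §2], in particular that $\|a-b\|<\eta$ implies $(b-\eta)_+\precsim a$ for positive $a$ and $b$.

**Proof of Theorem C(1).** Let $l$ be irrational. Fix a vertex $v_0$ on a cycle, and let $Y\subseteq X$ be the subcomplex of points that can be reached from $v_0$ by forward paths. By (F4), we have the following facts.

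* From every vertex there is a forward path to $v_0$.
* Every infinite path eventually stays in $Y$. By König's lemma, for each compact $K\subseteq X$ we have $s(KP_a)\subseteq Y$ for large $a$.
* There are distinct cycles $\omega_0,\omega_1$ at $v_0$ with a common length $p$. Indeed, an entrance gives two cycles at $v_0$, neither of which is an initial segment of the other. Concatenate them in the two possible orders.

Fix a nonzero positive $a\in\mathcal O$. We show that $c\precsim a$ for every positive $c\in\mathcal O$.

*Step 1. There is $0\le d\in D$ with $\rho(d)\precsim a$ and $d\ge\frac12$ on some arc.*

Let $\Phi$ be the faithful conditional expectation obtained by averaging over the gauge action. Scale $a$ so that $\|\Phi(a)\|=1$. Choose a positive $a'$ in the $*$-algebra generated by $\rho(D)$ and $\psi(M)$ with $\|a-a'\|<\frac18$. Write $a'=\sum_{|k|\le k_0}a_k$, where $a_k$ has gauge degree $k$. Then $a_0\ge0$ and $\|a_0\|>\frac78$.

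By covariance, $a_0$ lies in the canonical copy of $\mathcal K(M^{\otimes n})$ for some $n$. So there is a unit vector $\xi\in M^{\otimes n}$ with
$$\psi_n(\xi)^*a_0\psi_n(\xi)=\rho(d_0),\qquad d_0\ge0,\qquad\|d_0\|>\tfrac34.$$
Choose an arc $I_0$ on which $d_0>\frac34$. Since $l$ is irrational, we can shrink $I_0$ so that $\varpi(I_0)$ is disjoint from $\varpi(I_0)+kl$ for $0<|k|\le k_0$. Take $\chi\in C_c(I_0)$ with $0\le\chi\le1$ and $\chi=1$ on a subarc. Put $w=\psi_n(\xi)\rho(\chi)$.

On $\mathcal H$, a word of degree $k$ in the generators sends $h_\alpha$ into the closed span of the vectors $h_{\alpha'}$ with $\varpi(r(\alpha'))=\varpi(r(\alpha))-kl$. So $w^*a_kw=0$ for $0<|k|\le k_0$. Therefore
$$\|w^*aw-\rho(\chi^2d_0)\|<\tfrac18,$$
and $d=(\chi^2d_0-\frac18)_+$ has the required properties.

*Step 2. If $b_1,\dots,b_m\in D$ are positive and have compact supports in $Y$, then $\bigoplus_i\rho(b_i)\precsim\rho(d)$.*

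We work in $\mathcal T$; the conclusion then passes to $\mathcal O$. Let $I=\{[e,t]:|t-t_0|<2\eta\}$ be an arc on which $d\ge\frac12$. Fix $\nu\in s(e)E^*v_0$.

Let $J$ be a forward path of length $\eta$ in $Y$. Choose a forward path $\gamma$ of positive length from $v_0$ to the start of $J$. For $j\ge0$, consider the concatenation
$$e\,\nu\,\omega_0^j\,\omega_1\,\gamma\,J.$$
The distance along it from $[e,t_0]$ to the start of $J$ is $c_J+jp$, where $c_J$ does not depend on $j$. Since $p/l$ is irrational, there are infinitely many $j$ for which $|c_J+jp-nl|<\eta$ for some $n\ge1$. Fix such $j$ and $n$.

Let $U\subseteq P_{nl}$ be the open set of paths that start in $I$, finish traversing $e$, traverse $\nu\omega_0^j\omega_1$, and then continue for a positive time. The subpaths of length $nl$ of our concatenation that end in its final segment $J$ form a compact subset of $U$. Choose $\zeta\in C_c(U)$ equal to $1$ on this subset, and define
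$$zh_\alpha=\sum_{\gamma'\in P_{nl},\ s(\gamma')=r(\alpha)}\zeta(\gamma')h_{\gamma'\alpha}.$$

By the Stone–Weierstrass theorem, $\zeta$ is a uniform limit, with supports in a fixed compact set, of sums of functions $\gamma_1\cdots\gamma_n\mapsto\xi_1(\gamma_1)\cdots\xi_n(\gamma_n)$ with $\xi_i\in C_c(P_l)$. Hence $z\in\psi_n(M^{\otimes n})\subseteq\mathcal T$. Moreover, $z^*\rho(d)z=\rho(g)$ for a positive $g\in D$ with $g\ge\frac12$ on the image of $J$.

Suppose that $z$ and $z'$ are constructed in this way using different values $j$ and $j'$. Neither of $\omega_0^j\omega_1$ and $\omega_0^{j'}\omega_1$ is an initial segment of the other. So the ranges of $z$ and $z'$ are supported on disjoint sets of basis vectors, and $z^*\rho(d)z'=0$.

Now cover each $\operatorname{supp}b_i$ by the images of finitely many paths $J$. Use a different $j$ for each pair $(i,J)$, and let $z_i$ be the sum over $J$ of the resulting operators. The matrix $(z_i^*\rho(d)z_k)_{i,k}$ is diagonal and dominates a positive multiple of $\bigoplus_i\rho(b_i)$. This proves Step 2.

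*Step 3. Conclusion.*

Let $0\le b\in D$ have compact support $K$. By (2.3), we have $\rho(b)=\sum_i\psi(\xi_i)\psi(\xi_i)^*$ in $\mathcal O$. So
$$\rho(b)\precsim\bigoplus_i\rho(\langle\xi_i,\xi_i\rangle),$$
and each $\langle\xi_i,\xi_i\rangle$ is supported in the compact set $s(KP_l)$. After finitely many iterations, all the supports lie in $Y$. Steps 1 and 2 then give $\rho(b)\precsim a$.

The elements $\rho(b)$ contain an approximate unit for $\mathcal O$. For positive $c\in\mathcal O$, we have $\rho(b)c\rho(b)\precsim\rho(b)\precsim a$. Passing to the limit gives $c\precsim a$.

Since $\mathcal O$ is infinite-dimensional, it is therefore simple and purely infinite. By Theorem A it is a UCT Kirchberg algebra. It is unital exactly when $X$ is compact, that is, when $E$ is finite. By Theorem B and (F5), its isomorphism class does not depend on $l$. ∎

**Proof of Theorem C(2).** If $l=m/n$ is rational, then $\rho(e^{2\pi in\varpi})$ is a nonscalar central element of the unital algebra $\mathcal O$. So $\mathcal O$ is not simple.

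If $E$ is not strongly connected, choose vertices $v,w$ with $vE^*w=\emptyset$, and choose $e\in vE^1$. The space $\mathcal H^w$ is infinite-dimensional, because $E$ has no sinks. So restriction gives a nonzero homomorphism from $\mathcal O$ to the Calkin algebra of $\mathcal H^w$. This homomorphism kills $\rho(b)$ for every continuous $b$ supported in the interior of $e$. So $\mathcal O$ is not simple.

Conversely, let $l$ be irrational and $E$ strongly connected. If $E$ is not a cycle, part (1) applies. If $E$ is a cycle of length $p$, then $\Sigma=\emptyset$ and $M$ is the correspondence of the rotation of $\mathbb R/p\mathbb Z$ by $l$. So $\mathcal O$ is an irrational rotation algebra, and is simple. ∎

**Proof of Theorem C(3).** We treat any finite strongly connected $E$ that is not a cycle. Then $\Sigma\ne\emptyset$ and $H=E^0$, so $G=0$.

Let $p$ be the period of $E$. Let $E^0_i$, for $i\in\mathbb Z/p$, be the cyclic classes, indexed so that $r(e)\in E^0_i$ implies $s(e)\in E^0_{i+1}$. Let $\Delta_i$ be generated by the elements $[v,n]$ with $v\in E^0_{i+n}$. Then $\Delta=\bigoplus_i\Delta_i$ and $\delta\Delta_i=\Delta_{i+1}$.

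For $w\in E^0_i$, we have $s(wE^n)=E^0_{i+n}$ for all large $n$. Therefore
$$\Delta_\Sigma=\bigoplus_{i\in\Omega}\Delta_i,\qquad\text{where }\Omega=\{i:E^0_i\cap\Sigma\ne\emptyset\}.$$
It follows that $\Gamma=\{g:g_i=\delta g_{i-1}\text{ for all }i\notin\Omega\}$. So the coordinate projection is an isomorphism $\Gamma\cong\bigoplus_{i\in\Omega}\Delta_i$. If $p=1$, then $\Gamma=\Delta$, and Theorem B gives the result. ∎

**Proof of Theorem C(4).** The elements in (2.3) satisfy $\sum_i\langle\xi_i,\xi_i\rangle=Ld$. So a $\mathrm{KMS}_\beta$ state restricts to a state $\tau$ of $D$ with $\tau\circ L=e^\beta\tau$. Conversely, every such state of $D$ extends to a $\mathrm{KMS}_\beta$ state of $\mathcal O_M$ [LN, Theorem 2.5].

Since $L1\ge1$, we can apply the Schauder–Tychonoff theorem to the map $\tau\mapsto\tau\circ L/\tau(L1)$ on the state space of $D$. This gives a state $\tau$ and a number $c>0$ with $\tau\circ L=c\tau$.

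For any such pair, $c^n=\tau(L^n1)$. Each value of $L^n1$ equals $|E^kv|$ for some vertex $v$ and some $k$ with $|k-nl|\le1$. By the Perron–Frobenius theorem, $\Lambda^{-k}|E^kv|$ is bounded above and below by positive constants. Hence $c=\Lambda^l$. Finally, $\Lambda>1$ because $E$ is not a cycle. ∎

## 5. Rational parameters

By [S, Corollary 6.13], it suffices to treat a positive integer $l=m$. Then $C=\bigcup_{k\ge0}s(\Sigma E^{km})$ is a set of vertices.

Let $E'=E(0,m)$. Let $E''=E(1,m+1)$ be the graph with vertices $E^1$ and edges $E^{m+1}$, in which the range and source of a path are its first and last edges. We write $Q$ and $T$ for the vertex and edge generators of Toeplitz graph algebras.

We recall two facts from [S, §2.3 and Lemma 2.1], the second of which builds on [B].

* Each of $\mathcal TC^*(E')$ and $\mathcal TC^*(E'')$ acts faithfully on the $\ell^2$-space of its finite paths. The compact operators in it form the kernel of the map onto the graph C\*-algebra.
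* There is an injective homomorphism $\jmath:\mathcal TC^*(E')\to\mathcal TC^*(E'')$ with
$$\jmath(Q_v)=\sum_{e\in vE^1}Q_e,\qquad\jmath(T_\mu)=\sum_{e\in s(\mu)E^1}T_{\mu e}.$$
It descends to an isomorphism $\bar\jmath:C^*(E')\to C^*(E'')$.

The set $C$ is hereditary in $E'$, and $\{e\in E^1:s(e)\in C\}$ is hereditary in $E''$. From each graph, delete these vertices and the edges that they emit. Let $R$ be what remains of $E'$.

Each vertex outside $C$ emits exactly one edge of $E$. So the maps $e\mapsto s(e)$ and $e\mu\mapsto\mu$ identify what remains of $E''$ with $R$. The universal properties therefore give surjections
$$\pi':\mathcal TC^*(E')\to\mathcal TC^*(R),\qquad\pi'':\mathcal TC^*(E'')\to\mathcal TC^*(R),$$
whose kernels are generated by the projections of the deleted vertices.

The Cuntz–Krieger relations of $E'$ and $E''$ have the same images in $\mathcal TC^*(R)$. So $\pi'$ and $\pi''$ descend to surjections $\bar\pi'$ and $\bar\pi''$ from $C^*(E')$ and $C^*(E'')$ onto a common quotient. Their kernels are again generated by the projections of the deleted vertices.

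**Theorem D.** *For every $E$ and every integer $m\ge1$,*
$$\mathcal TC^*(\mathcal S^mE)\cong\big\{(a,f)\in\mathcal TC^*(E')\oplus C([0,1],\mathcal TC^*(E'')):f(0)=\jmath(a),\ \pi''(f(1))=\pi'(a)\big\},$$
$$C^*(\mathcal S^mE)\cong\big\{f\in C([0,1],C^*(E'')):\bar\pi''(f(1))=\bar\pi'(\bar\jmath^{-1}(f(0)))\big\}.$$

Under (H) we have $C=E^0$. Then $R$ is empty, the condition at $1$ disappears, and we recover [S, Theorems 7.16 and 8.2]. In general, the ends of the interval remain glued along the quotient determined by $R$.

*Proof.* As in [S], identify $\mathcal H_0$ with $\ell^2((E')^*)$, and identify $\mathcal H_t$ with $\ell^2((E'')^*)$ for $0<t<1$. For $x\in\mathcal T$, put $a=x|_{\mathcal H_0}$ and $f(t)=x|_{\mathcal H_t}$. The homomorphism $x\mapsto(a,f)$ is injective.

For $x=\rho(d)$ with $d\in D$, we have
$$a=\sum_vd(v)Q_v,\qquad f(t)=\sum_ed([e,t])Q_e.$$
For $x=\psi(\xi)$ with $\xi\in C_c(P_m)$, we have
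$$a=\sum_{\mu\in E^m}\xi(\mu)T_\mu,\qquad f(t)=\sum_{\nu\in E^{m+1}}\xi([\nu,t])T_\nu,$$
where $[\nu,t]$ is the subpath of $\nu$ of length $m$ that starts at time $t$.

In both cases, $f$ extends continuously to $[0,1]$ and $f(0)=\jmath(a)$. The respective values of $f(1)$ are
$$\sum_e\Big(\lim_{t\uparrow1}d([e,t])\Big)Q_e\qquad\text{and}\qquad\sum_{e\mu\in E^{m+1}}\xi(\mu)T_{e\mu}.$$
Since $d$ is continuous off $C$, both satisfy $\pi''(f(1))=\pi'(a)$. So $\mathcal T$ embeds in the first algebra of the theorem.

The image contains $(0,g\otimes Q_e)$ and $(0,g\otimes T_\nu)$ for all $g\in C_c(0,1)$. Hence it contains $0\oplus C_0((0,1),\mathcal TC^*(E''))$.

Let $\mathcal B$ be the C\*-algebra of pairs $(a,f(1))$ that arise from $\mathcal T$. By Lemma 2.3, it contains:

* $(Q_v,0)$ for $v\in C$;
* $(0,Q_e)$ for $s(e)\in C$;
* $(Q_{s(e)},Q_e)$ for $s(e)\notin C$;
* $(T_\mu,\sum_{e\in E^1r(\mu)}T_{e\mu})$ for $\mu\in E^m$.

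Since $Q_e\sum_{e'}T_{e'\mu}=T_{e\mu}$, both coordinate projections of $\mathcal B$ are surjective. It follows that $\{b:(0,b)\in\mathcal B\}$ is an ideal of $\mathcal TC^*(E'')$, and this ideal contains $\ker\pi''$. Since the first projection is surjective, $\mathcal B$ contains every pair $(a,b)$ with $\pi'(a)=\pi''(b)$. This proves the first isomorphism.

Let $\bar f$ be the image of $f$ in $C([0,1],C^*(E''))$. An element $x$ is compact on every $\mathcal H_t$ exactly when $a$ and all the $f(t)$ vanish in the graph C\*-algebras. Since $\bar\jmath$ is injective, this is equivalent to $\bar f=0$. So $x\mapsto\bar f$ embeds $\mathcal O$ in the second algebra of the theorem.

The image contains $C_0((0,1),C^*(E''))$. Its boundary values $(\bar f(0),\bar f(1))$ contain $0\oplus\ker\bar\pi''$ and project onto the first coordinate. As before, it follows that the embedding is surjective. ∎
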